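\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\RN}{R^{\nabla}}
\newcommand{\LC}{\overline{\nabla}}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A Short Proof of Tapp's Curvature Conditions]{A Short Proof of Tapp's
Curvature Conditions for Vector Bundles and Sphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C20}
\keywords{nonnegative curvature, soul, Jacobi field, sphere bundle}

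\begin{abstract}
Tapp found a differential inequality which holds at the soul of every open manifold of
nonnegative curvature, and whose strict form yields positive curvature on a sphere
bundle. We derive both results, along with his theorem on connection metrics, from one
Jacobi field computation and the Gauss equation. The argument also shows that the strict
inequality yields a complete metric of nonnegative curvature on the vector bundle, as
Tapp expected.
\end{abstract}

\maketitle

\section{Introduction}

By the soul theorem~\cite{CG}, an open (complete and noncompact) manifold $M$ of
nonnegative sectional curvature is the total space of a vector bundle over a compact
totally geodesic submanifold $\Sigma$, its soul. Cheeger and Gromoll asked which bundles
occur. In~\cite{T}, Tapp tied this question, and the existence of positive curvature on
sphere bundles, to a single inequality. This paper gives a short proof of the three main
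theorems of~\cite{T}, whose letters we retain, and strengthens the third.

Let $\R^m\to E\stackrel{\pi}{\to}\Sigma$ be a vector bundle over a closed manifold, with
unit sphere bundle $E^1$. By \emph{data} on $E$ we mean a metric $g_\Sigma$ on $\Sigma$,
a Euclidean structure $\lb\cdot,\cdot\rb$, a compatible connection $\nabla$, and a
\emph{vertical curvature tensor} $R_F$. The last is a $4$-tensor on the fibers which is
skew in each of its two pairs of arguments and symmetric under exchange of the pairs.
For $X,Y\in T_p\Sigma$ and $W,V\in E_p$, let $k_\Sigma(X,Y)$ be the unnormalized
sectional curvature of $\Sigma$, and put $k_F(W,V)=R_F(W,V,V,W)$. Write $\RN$ for the
curvature of $\nabla$, and define $\RN(W,V)X\in T_p\Sigma$ by
$\lb\RN(W,V)X,Y\rb=\lb\RN(X,Y)W,V\rb$. Finally, put
$$\hess_{k_F(W,V)}(X)=\frac{d^2}{dt^2}\Big|_{t=0}k_F(W(t),V(t)),$$
where $W(t),V(t)$ are the parallel extensions along the geodesic with initial velocity
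$X$. The normal bundle $\nu(\Sigma)$ of a soul carries natural data, with $R_F$
restricted from the curvature tensor of $M$.

\begin{thA}[Tapp]
Let $\Sigma$ be a soul of an open manifold of nonnegative curvature. At each
$p\in\Sigma$, all $X,Y\in T_p\Sigma$ and $W,V\in\nu_p(\Sigma)$ satisfy
\begin{equation}\label{E:soul}
\lb(D_X\RN)(X,Y)W,V\rb^2\leq
\bigl(|\RN(W,V)X|^2+\tfrac23\hess_{k_F(W,V)}(X)\bigr)\,k_\Sigma(X,Y).
\end{equation}
\end{thA}

We call data on $E$ \emph{strict} if~\eqref{E:soul} holds with strict inequality whenever
$X\wedge Y\neq0$ and $W\wedge V\neq0$. In Theorems B and C it is understood that
$\dim\Sigma\geq2$ and $m\geq2$. This is tacit in~\cite{T}: otherwise strictness is
vacuous, and the trivial plane bundle over a circle would be a counterexample.

Given $g_\Sigma$, $\lb\cdot,\cdot\rb$ and $\nabla$, a \emph{connection metric} on $E$ is
obtained by lifting $g_\Sigma$ to the horizontal spaces of $\nabla$, placing one fixed
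$O(m)$-invariant metric of $\R^m$ on every fiber, and declaring the two orthogonal. A
connection metric on $E^1$ is the restriction of such a metric to the sphere of radius
$1$ about the zero-section.

\begin{thB}[Tapp]
Let $E$ be a vector bundle over a closed manifold.
\begin{enumerate}
\item There is a positively curved connection metric on $E^1$ exactly when $E$ carries
strict data with $R_F=0$.
\item In that case there is a complete nonnegatively curved connection metric on $E$.
\end{enumerate}
\end{thB}

Theorem B builds on work of Strake and Walschap~\cite{SW}, and for oriented circle
bundles part 1 also appears in Chaves, Derdzinski and Rigas~\cite{CDR}. See~\cite{Z} for
a survey. For general $R_F$ we prove the following.

\begin{thC}
Let $E$ be a vector bundle over a closed manifold, and suppose $E$ carries strict data.
\begin{enumerate}
\item \textup{(Tapp)} There is a metric of positive curvature on $E^1$.
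\item There is a complete metric of nonnegative curvature on $E$ in which every distance
sphere about the zero-section is positively curved.
\end{enumerate}
\end{thC}

The following remarks compare our arguments with earlier ones.
\begin{itemize}
\item
Tapp expected strict data to give complete nonnegative curvature on $E$, and proved this
for connection metrics. We have not found the general case in the literature; the later
account~\cite{T2} records only part 1 of Theorem C.

\item
The proofs in~\cite{T} compute two derivatives of O'Neill's tensors at the soul, and from
these the hessian of the sectional curvature at a mixed $2$-plane. We compute curvature
only for planes which contain a horizontal vector, and for these the Jacobi equation
suffices. The other terms need only be bounded.

\item
For Theorem C, Tapp makes the ambient curvature positive on planes tangent to a small
distance sphere. This requires adding a large constant curvature tensor to $R_F$ and
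following its effect on each term of the hessian. We leave $R_F$ alone. On a sphere of
radius $r$, the Gauss equation already adds vertical curvature of order $r^{-2}$, which
absorbs the terms we did not compute. Our estimate covers all planes, so Theorem B
follows without the further curvature calculations of~\cite{SW} used in~\cite{T}.

\item
Several ingredients are borrowed. Warped connection metrics, the model~\eqref{E:model}
and the expression $Q$ of Section 3 come from~\cite{T}. Our Jacobi fields are the
holonomy fields of a Riemannian submersion, a standard means of studying mixed
curvatures~\cite{GrW,CGS}. Convexity of small tubes about a soul is due to Guijarro and
Walschap~\cite{GuW}. The use of a convex hypersurface in a product with $\R$ to obtain a
complete metric goes back to Kronwith~\cite{K} and Guijarro~\cite{G}. Absorbing cross
terms into the large curvature of small fibers is also a familiar device. It is used,
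after computing the whole curvature tensor, for principal bundles in~\cite{CDR} and
recently in~\cite{HLY}.
\end{itemize}

Section 2 describes the metrics with which we work, and Section 3 contains the Jacobi
field computation. Theorems A, C and B are proved in Sections 4, 5 and 6. Apart from
textbook Riemannian geometry, the only result we quote is Perelman's theorem, which is
needed only for Theorem A.

\section{Background: Warped connection metrics}

Fix data on $E$. For $w\in E_p$, the connection identifies $T_wE$ with
$T_p\Sigma\oplus E_p$. The letters $X,Y$ denote vectors in the first (horizontal)
summand, and $U,V,W$ vectors in the second (vertical) one. The symbols
$\lb\cdot,\cdot\rb$, $|\cdot|$ and $\perp$ always refer to the direct sum of the given
inner products.

\begin{definition}
A \emph{warped connection metric} for the data is a smooth metric, on $E$ or on an open
disk bundle in $E$, of the form
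$$g_w(X+U,Y+V)=\lb X,Y\rb+F_w(U,V),$$
where
\begin{equation}\label{E:F}
F_w(w,V)=\lb w,V\rb,\qquad F_w(V,V)=|V|^2-\tfrac13k_F(w,V)+O(|w|^3|V|^2).
\end{equation}
\end{definition}

All data admit such a metric near the zero-section, namely the \emph{model metric}
\begin{equation}\label{E:model}
F_w(U,V)=\lb U,V\rb-\tfrac13R_F(w,U,V,w).
\end{equation}

We write $\LC$ and $R$ for the Levi-Civita connection and curvature tensor of $g$, and
$k(A,B)=g(R(A,B)B,A)$. A subscript $w$ indicates the base point. The map $\pi$ is a
Riemannian submersion, so the following standard facts apply~\cite{ON,GrW}. Horizontal
lifts of geodesics are geodesics. If $X,Y$ are basic fields (horizontal lifts of fields
on $\Sigma$), then $\LC_XY$ is the lift of the covariant derivative in $\Sigma$ plus half
the vertical part of $[X,Y]$. At $w$ this vertical part is $-\RN(X,Y)w$, and O'Neill's
formula reads
\begin{equation}\label{E:ON}
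k_w(X,Y)=k_\Sigma(X,Y)-\tfrac34F_w\bigl(\RN(X,Y)w,\RN(X,Y)w\bigr).
\end{equation}

Let $\rho(w)=\frac12|w|^2$, and let $N$ be the vertical field with $N_w=w$.
By~\eqref{E:F}, $N=\grad\rho$ and $g(N,N)=|w|^2$.

\begin{lem}\label{L:radial}
The following hold for any warped connection metric.
\begin{enumerate}
\item Horizontal vectors lie in the kernel of $\hess\rho$, and near the zero-section
$\hess\rho\,(X+U,X+U)\geq\frac12|U|^2$.
\item $R(N,X)X=R(X,N)N=0$ for horizontal $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The flow of $N$ consists of the dilations $w\mapsto\lambda w$, whose differentials are
$X+U\mapsto X+\lambda U$. Since $\hess\rho=\frac12\mathcal{L}_Ng$,
$$\hess\rho\,(X+U,Y+V)=\frac12\,\frac{d}{d\lambda}\Big|_{\lambda=1}
\lambda^2F_{\lambda w}(U,V).$$
The right side does not involve $X,Y$, and equals $\lb U,V\rb$ at $w=0$. This gives
part~1. For $U=w$ it equals $\lb w,V\rb$, so $\LC_NN=N$. A basic field $X$ is invariant
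under dilations, so $[N,X]=0$ and $\LC_NX=\LC_XN=0$. The field $\LC_XX$ is basic too.
Hence
\begin{align*}
R(N,X)X&=\LC_N\LC_XX-\LC_X\LC_NX=0,\\
R(X,N)N&=\LC_XN-\LC_N\LC_XN=0.\qedhere
\end{align*}
\end{proof}

We will also use the Gauss equation: the intrinsic curvature of a regular level set of a
function $f$ is
\begin{equation}\label{E:Gauss}
k^{\mathrm{int}}(A,B)=k(A,B)+
\frac{\hess f(A,A)\,\hess f(B,B)-\hess f(A,B)^2}{g(\grad f,\grad f)}.
\end{equation}

\section{The Jacobi operator near the zero-section}

Define
\begin{align*}
Q(X,Y,W,V)={}&k_\Sigma(X,Y)-\lb(D_X\RN)(X,Y)W,V\rb\\
&+\tfrac14|\RN(W,V)X|^2+\tfrac16\hess_{k_F(W,V)}(X).
\end{align*}
For fixed vectors,
\begin{equation}\label{E:form}
(a,b)\longmapsto Q(X,aY,W,bV)
\end{equation}
is a quadratic form on $\R^2$. Four times its determinant is the right side
of~\eqref{E:soul} minus the left side.

\begin{prop}\label{P:Jacobi}
For any warped connection metric,
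$$k_{sW}(X,sY+V)=s^2Q(X,Y,W,V)+O(s^3)\qquad\text{as }s\to0,$$
uniformly for $p\in\Sigma$ and bounded $X,Y,W,V$. If $F_w=\lb\cdot,\cdot\rb$ for all
$w\in E$, then $k_W(X,Y+V)\leq Q(X,Y,W,V)$.
\end{prop}

\begin{proof}
Extend all vectors by parallel transport along the geodesic $\gamma$ of $\Sigma$ with
$\gamma'(0)=X$. For small $s$ and $u$, the curve $t\mapsto sW(t)+uV(t)$ is a horizontal
lift of $\gamma$, hence a geodesic. Differentiating at $u=0$ shows that the vertical
field $J(t)=V(t)$ along $t\mapsto sW(t)$ is a Jacobi field. Substituting $R(J,X)X=-J''$
gives
\begin{equation}\label{E:Jacobi}
k_{sW}(X,sY+V)=s^2k_{sW}(X,Y)-2s\,g(J'',Y)+g(J',J')-\tfrac12\,g(J,J)''.
\end{equation}

To find $J'(t)$, extend $X,Y$ to basic fields. Extend $V$ and an arbitrary vector $U$ to
sections of $E$ whose covariant derivatives vanish at $\gamma(t)$, and view these as
vertical fields which are constant on each fiber. Over $\gamma(t)$, all brackets of these
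four fields vanish except $[X,Y]$. The Koszul formula for $J'=\LC_XV$ therefore gives
$$2g(J',Y)=s\,F_{sW}\bigl(\RN(X,Y)W,V\bigr),\qquad
2g(J',U)=\frac{d}{dt}F_{sW}(U,V).$$
Here $Y$ and $U$ are arbitrary and $\lb U,V\rb$ is constant. So by~\eqref{E:F},
$$J'=\tfrac s2\,\RN(W,V)X+O(s^2),\qquad g(J,J)=|V|^2-\tfrac{s^2}{3}k_F(W,V)+O(s^3).$$
By Taylor's theorem each $O(s^j)$ is $s^j$ times a smooth function of $s$, $t$ and the
initial vectors. It is thus uniform, and keeps its order when differentiated in $t$.
The leading term of $J'$ is horizontal, so the horizontal part of its derivative can be
computed in $\Sigma$:
$$g(J'',Y)=\tfrac s2\lb(D_X\RN)(X,Y)W,V\rb+O(s^2).$$
Inserting these three expansions and~\eqref{E:ON} into~\eqref{E:Jacobi} proves the first
statement.

If $F_w=\lb\cdot,\cdot\rb$, then $k_F=0$ and the three expansions have no error terms.
Take $s=1$, and note that $k_W(X,Y)\leq k_\Sigma(X,Y)$ by~\eqref{E:ON}.
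\end{proof}

\section{The necessary condition at the soul}

We use the following theorem from~\cite{P}.

\begin{theorem}[Perelman]
Let $\Sigma$ be a soul of an open manifold $M$ of nonnegative curvature.
\begin{enumerate}
\item There is a $C^1$ Riemannian submersion $P:M\to\Sigma$ with $P(\exp w)=p$ for all
$w\in\nu_p(\Sigma)$.
\item If $W(t)$ is a parallel unit normal field along a unit speed geodesic of $\Sigma$,
then $(s,t)\mapsto\exp(sW(t))$, $s\geq0$, is a totally geodesic isometric immersion of
the Euclidean half plane.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem A]
Pull the metric of $M$ back to a small disk bundle in $\nu(\Sigma)$ by the normal
exponential map. For horizontal $X$, Perelman's theorem shows that $d\exp(X)$ has length
$|X|$ and is sent to $X$ by $dP$. It is therefore orthogonal to the fiber of $P$. On
vertical vectors, \eqref{E:F} is the Gauss lemma together with the usual expansion of a
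metric in normal coordinates. So the pullback is a warped connection metric for the
natural data.

Since $k\geq0$, Proposition~\ref{P:Jacobi} gives $Q\geq0$. The form~\eqref{E:form} thus
has nonnegative determinant, which is~\eqref{E:soul}.
\end{proof}

\section{Proof of Theorem C}

We may assume that $\Sigma$ is connected. Fix strict data on $E$, and let $g$ be the
model metric~\eqref{E:model}. We first estimate the curvature of planes which contain a
horizontal vector, and then that of all planes.

\begin{claim}\label{C:1}
There are $\delta,r_0>0$ such that for $|w|\leq r_0$, $Y\perp X$ and all $V$,
$$k_w(X,Y+V)\geq\delta\,|X|^2\bigl(|Y|^2+|w\wedge V|^2\bigr).$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{C:1}]
Strictness makes the right side of~\eqref{E:soul} positive, so the sectional curvature
of $\Sigma$ never vanishes and has constant sign. At a minimum of $k_F$ over all
orthonormal pairs $(W,V)$ in $E$, we have $\hess_{k_F(W,V)}\geq0$, so this sign is
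positive. Hence~\eqref{E:form} is positive definite when $X\wedge Y\neq0$ and
$W\wedge V\neq0$. It follows that $Q$ has a positive minimum $2\delta$ on the compact set
$$|X|=|W|=1,\quad Y\perp X,\quad V\perp W,\quad |Y|^2+|V|^2=1.$$
By Proposition~\ref{P:Jacobi}, there is an $r_0>0$ such that on this set
$$k_{sW}(X,sY+V)\geq\delta s^2\bigl(|Y|^2+|V|^2\bigr)\qquad\text{for }0<s\leq r_0.$$
Both sides are quadratic in $(Y,V)$, so the normalization of $(Y,V)$ can be dropped.
Putting $w=sW$, replacing $Y$ by $Y/s$ and rescaling $X$ gives the claim for $w\neq0$ and
$V\perp w$. Adding a multiple of $w$ to $V$ changes neither side of the claim, because
$R(N,X)X=0$. The case $w=0$ follows by continuity.
\end{proof}

Decrease $r_0$ so that the bound in part 1 of Lemma~\ref{L:radial} holds for
$|w|\leq r_0$.

\begin{claim}\label{C:2}
There is a constant $C\geq1$ such that for $|w|\leq r_0$ and all $A=X+U$ and $B=Y+V$ in
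$T_wE$,
$$k_w(A,B)+C\,|U\wedge V|^2\geq0.$$
The inequality is strict if $A,B$ span a $2$-plane which does not contain $N_w$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{C:2}]
Both terms vanish if $A,B$ are dependent, and a change of basis of their plane multiplies
both by the same positive number. So we may take $A,B$ to be a
$\lb\cdot,\cdot\rb$-orthonormal basis which diagonalizes the quadratic form
$X+U\mapsto|U|^2$ on the plane. After ordering the basis, we have
$$U\perp V,\qquad X\perp Y,\qquad |U|\leq|V|,\qquad |Y|\leq|X|.$$
Put
$$v=|U\wedge V|=|U||V|,\qquad d=|X|\sqrt{|Y|^2+|w\wedge V|^2}.$$
The constants below do not depend on the point or on the plane.

For unit vectors $X_0\in T_p\Sigma$ and $V_0\in E_p$, consider the smooth function
$w\mapsto R_w(X_0,V_0)V_0$ from the ball $|w|\leq r_0$ in $E_p$ to
$T_p\Sigma\oplus E_p$. It vanishes on the line $\R V_0$, because $R(X_0,N)N=0$. The
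distance from $w$ to this line is $|w\wedge V_0|$. By the mean value theorem and
compactness, the function is bounded by a constant times $|w\wedge V_0|$. Since
$$R(X,B)B=R(X,V)V+R(X,V)Y+R(X,Y)B,$$
it follows that $|R(X,B)B|$ is at most a constant times $d$. With Claim~\ref{C:1}, this
gives a constant $c>0$ such that
\begin{align*}
k(A,B)&=k(X,B)+2g(R(X,B)B,U)+k(U,B)\\
&\geq\delta d^2-2cd\,|U|-c\,|U|^2\;\geq\;\tfrac\delta2d^2-c_1|U|^2,
\end{align*}
where $c_1=c+2c^2/\delta$. Because $|B|=1$,
$$|U|^2=|U|^2|V|^2+|U|^2|Y|^2\leq v^2+|U||V|\,|X||Y|\leq v^2+vd.$$
Also $c_1vd\leq\frac\delta4d^2+c_1^2v^2/\delta$. For $C=1+c_1+c_1^2/\delta$ we conclude
that
$$k(A,B)+Cv^2\geq\tfrac\delta4d^2+v^2.$$
Suppose the right side vanishes. Then $U=0$, so $|X|=1$, and $d=0$ forces $Y=0$ and
$w\wedge V=0$. Thus $N_w$ is a multiple of $B$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take any $r\in(0,r_0]$ with $4Cr^2\leq1$. The sphere bundle $S_r=\{|w|=r\}$ is a level
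set of $\rho$, and $\grad\rho$ has length $r$ on it. Let $A=X+U$ and $B=Y+V$ span a plane
tangent to $S_r$; this plane does not contain $N$. By Lemma~\ref{L:radial}, the matrix of
$\hess\rho$ on $A,B$ dominates half the Gram matrix of $U,V$. The determinant is monotone
on positive semidefinite matrices, so~\eqref{E:Gauss} gives
\begin{equation}\label{E:final}
k^{\mathrm{int}}(A,B)\geq k_w(X+U,Y+V)+\frac1{4r^2}|U\wedge V|^2.
\end{equation}
The right side is positive by Claim~\ref{C:2}. This proves part 1.

For part 2, use the product metric $g+dz^2$ on the domain of $g$ times $\R$, and let
$$f(w,z)=\tfrac12\bigl(|w|^2+r^2e^{-z}\bigr),\qquad L=\{f=\tfrac12r^2\}.$$
The hypersurface $L$ is the graph of $z=h(|w|)$ over the disk bundle $|w|<r$, where
$h(s)=-\log(1-s^2/r^2)$. It is complete, since $z$ is a proper $1$-Lipschitz function on
it. We have $\hess f\geq\hess\rho$. On $L$ we have $z\geq0$, and $r\leq1$, so the squared
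length of $\grad f$ satisfies
$$0<|w|^2+\tfrac14r^4e^{-2z}\leq|w|^2+r^2e^{-z}=r^2.$$
The factor $\R$ contributes nothing to the ambient curvature. Hence~\eqref{E:final}
holds on $L$ as well, for tangent vectors $A,B$ which project to $X+U$ and $Y+V$. By
Claim~\ref{C:2}, $L$ has nonnegative curvature.

Viewed on the disk bundle, the metric of $L$ is $g+h'(|w|)^2(d|w|)^2$. The distance from
$w$ to the zero-section is therefore $\ell(|w|)$, where
$\ell(s)=\int_0^s\sqrt{1+h'(u)^2}\,du$. So the distance spheres are the $S_s$ with
$0<s<r$, carrying the metrics induced by $g$, and we have shown that these are
positively curved. Finally, $\ell$ is an odd diffeomorphism from $(-r,r)$ to $\R$, so
\begin{equation}\label{E:stretch}
w\longmapsto\frac{\ell(|w|)}{|w|}\,w
\end{equation}
is a diffeomorphism from the disk bundle onto $E$. It carries the metric of $L$ to the
required metric.
\end{proof}

\section{Proof of Theorem B}

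\begin{proof}[Proof of Theorem B]
Suppose $E$ carries strict data with $R_F=0$. The model metric $g$ is then the connection
metric with Euclidean fibers. Adding $h'(|w|)^2(d|w|)^2$ and applying~\eqref{E:stretch}
leave the horizontal spaces and their metric unchanged, and alter all fibers in the same
$O(m)$-invariant way. So the metric constructed in Theorem C is a connection metric. This
proves part 2, and its distance sphere of radius $1$ gives one direction of part 1.

Conversely, suppose a connection metric on $E^1$ has positive curvature. Take the
structures which define it, together with $R_F=0$, as data. Its fibers are round of one
fixed radius $r$, so it is isometric to $S_r$ in the metric with
$F_w=\lb\cdot,\cdot\rb$. By~\eqref{E:Gauss} and part 1 of Lemma~\ref{L:radial}, the
intrinsic and ambient curvatures agree on tangent planes of $S_r$ which contain a nonzero
horizontal vector. Let $X\wedge Y\neq0$, $|W|=r$ and $0\neq V\perp W$. For
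$(a,b)\neq(0,0)$, Proposition~\ref{P:Jacobi} gives
$$0<k_W(X,aY+bV)\leq Q(X,aY,W,bV).$$
So~\eqref{E:form} has positive determinant, and~\eqref{E:soul} is strict for these
vectors. Both sides of~\eqref{E:soul} depend on $W,V$ only through $W\wedge V$. Hence the
data are strict.
\end{proof}

\end{document}
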